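\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\diam}{{\mathrm{diam}}\,}
\newcommand{\dist}{{\mathrm{dist}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{The sausage-skin conjecture for coverings with many balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52C17, 52A40; secondary: 52A20}
\keywords{finite covering, mean width, intrinsic volume, skeleton, sausage-skin conjecture}

\begin{abstract}
The largest mean width of a compact convex set in $\R^d$ whose boundary can be covered by $k$ unit balls is determined for all $d\ge 3$ and all $k\ge k_0$, where $k_0$ is an absolute constant. The only extremal set is a cylinder with two spherical caps, covered by balls with collinear and equally spaced centers. Apart from finitely many values of $k$, this proves the sausage-skin conjecture of G.~Fejes T\'oth, Gritzmann, and Wills for coverings of a set or of its boundary, in all dimensions. When $k$ exceeds a constant multiple of $\sqrt d$, it is enough that the balls cover the $1$-skeleton.
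\end{abstract}

\maketitle

\section{Introduction}

A theorem of G.~Fejes T\'oth, Gritzmann, and Wills \cite{FGW84} from 1984 says that if the boundary of a planar convex body is covered by $k$ unit disks, then its perimeter is at most
$$4\left(\sqrt{k^2-1}+\arcsin(1/k)\right).$$
The bound is attained by a sausage, that is, by an arrangement of disks with collinear and equally spaced centers. In $\R^d$, the perimeter is replaced by the mean width, or equivalently by the first intrinsic volume $V_1$, and one may ask that the set itself, its boundary, or only its $1$-skeleton be covered. (Definitions are collected in Section~\ref{prelim}.) The sausage-skin conjecture, which goes back to \cite{FGW84}, asserts that sausages remain optimal.

The conjecture is one of several that predict linear arrangements in finite packing and covering. The best known is L.~Fejes T\'oth's conjecture \cite{Fej75} on the volume of packings, proved for $d\ge 42$ by Betke and Henk \cite{BetH98}. Its counterpart for the volume of coverings is discussed in \cite{FGW89}, and the whole subject is surveyed in \cite{Bor04} and \cite{GriW93}.

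To describe the expected extremal set, let $e$ be a unit vector, let $0\le r\le 1$, and place $k$ unit balls along $\R e$ with consecutive centers $2\sqrt{1-r^2}$ apart. The points of their union within distance $r$ of $\R e$ form a convex set $S_r$. For $k\ge 2$, there is a unique $r$ that maximizes $V_1(S_r)$, and we denote the corresponding set by $S(d,k)$. The inequality in question is
\begin{equation}\label{main}
V_1(K)\le V_1(S(d,k)).
\end{equation}
The set $S(d,k)$ is close to a segment when $k$ is much larger than $\sqrt d$, while its radius is close to $1$ when $k$ is much smaller than $\sqrt d$.

For $d\ge 3$, the closest earlier result known to us is that of B\"or\"oczky and Wintsche \cite{BorW07}. Using two-dimensional projections, they showed that in a fixed dimension, a set of maximal mean width whose $1$-skeleton can be covered by $k$ congruent copies of a convex body is close to a segment when $k$ is large. This does not determine the maximum or show that the centers are collinear.

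In Theorem~\ref{thmB}, we prove (\ref{main}), with equality only for $S(d,k)$, whenever the boundary of $K$ is covered by $k\ge k_0$ unit balls. The constant $k_0$ does not depend on the dimension. In Theorem~\ref{thmA}, we obtain the same conclusion for coverings of the $1$-skeleton, provided that $k\ge C_1\sqrt d$. These results fall short of the whole conjecture in two respects: the values $k<k_0$ are not treated, and for $k<C_1\sqrt d$ we need the boundary to be covered. We have not computed $k_0$ or $C_1$.

The proofs express $V_1(K)$ as an average over the rotations about the least squares line of the centers. This leads to a problem about concave functions of one variable, in which the first-order effect of moving the centers off the line averages to zero. In high dimensions, a monotonicity argument of Chebyshev type shows that nearly optimal functions are nearly constant.

Section~\ref{prelim} contains background material, and Section~\ref{profiles} treats the one-variable problem; the proof of its most technical lemma is placed in an appendix. The cases $k\ge C_1\sqrt d$ and $k<C_1\sqrt d$ occupy Sections~\ref{long} and~\ref{short}, and Section~\ref{problems} records what remains open.

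\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}
Throughout, $d\ge 3$, $n=d-1$, and $k\ge 4$. We write $o$, $B^d$, and $S^{d-1}$ for the origin, closed unit ball, and unit sphere in $\R^d$, $\kappa_d$ for the volume of $B^d$, and $A|E$ for the orthogonal projection of $A$ on a subspace $E$. Also, $t_+=\max\{t,0\}$. The constants implicit in $O(\cdot)$, $\gtrsim$, and $\asymp$ are absolute.

Let $K$ be a nonempty compact convex set in $\R^d$ with support function $h_K$. Then
\begin{equation}\label{V1}
V_1(K)=\frac{1}{\kappa_{d-1}}\int_{S^{d-1}}h_K(u)\,du=\sqrt{2\pi}\,\E h_K(g),
\end{equation}
where $g$ is a standard Gaussian vector. The functional $V_1$ is Minkowski additive, strictly increasing, and independent of the ambient space, and $V_1(B^d)\le\sqrt{2\pi d}$. Equivalently, $V_1(K)$ is the measure of the set of hyperplanes meeting $K$, where the invariant measure is normalized to give the length when $K$ is a segment. See \cite{Sch14} for these facts. If $o\in K$, then $h_K$ is Lipschitz with constant $\diam K$, so by Gaussian concentration \cite{Led01},
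\begin{equation}\label{conc}
\E|h_K(g)-\E h_K(g)|^p=O\left((\diam K)^p\right),\qquad p=2,3.
\end{equation}

The {\em $1$-skeleton} of $K$ consists of the points of $K$ that are not the center of a two-dimensional disk contained in $K$. Larman and Rogers \cite{LarR70} proved that any two exposed points of $K$ are joined by a path in the $1$-skeleton. As in \cite{BorW07}, we use the fact that each boundary point of a two-dimensional projection of $K$ is the image of a point of the $1$-skeleton. Indeed, let $x$ be an extreme point of its preimage in $K$. A disk in $K$ centered at $x$ would project into a supporting line, and so would meet the preimage in a segment centered at $x$.

Call a finite set {\em linked} if the graph joining its points at distance at most $2$ is connected.

\begin{lem}\label{tree}
Let $P$ be the convex hull of a linked set of at most $k$ points. Then $V_1(P)\le 2k$, and for each positive integer $m$,
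$$V_1(P)\le 4k/m+O(\sqrt m)\,\diam P.$$
\end{lem}

\begin{proof}
A spanning tree has length at most $2k$ and meets every hyperplane that meets $P$. This gives the first bound. Traverse the tree by a closed curve of length at most $4k$, and cut the curve into $m$ arcs of equal length. For the same reason, their convex hulls $P_j$ satisfy $V_1(P_j)\le 4k/m$. We may assume that $o\in P$. Since $h_P=\max_jh_{P_j}$ and each $h_{P_j}(g)$ has variance $O((\diam P)^2)$, the second bound follows from (\ref{V1}).
\end{proof}

A {\em principal axis} of finitely many points $p_i$ is a line that minimizes the sum of their squared distances from it. It passes through their centroid. If this is $o$ and the line is $\R e$, then
\begin{equation}\label{normal}
\sum_i p_i\cdot\theta=\sum_i(p_i\cdot e)(p_i\cdot\theta)=0
\end{equation}
for all $\theta\in e^\perp$.

\begin{lem}\label{axis}
Let $H\ge1$, and let $\Sigma$ be a segment of length at least $k/H$ in a line $l$. Suppose that at most $k$ points are given, all within distance $H$ of $l$, and that each point of $\Sigma$ is within distance $H$ of one of them. If $l'$ is a principal axis of the points, then
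$$\dist(x,l')=O(H^3)\left(1+\dist(x,\Sigma)/k\right)$$
for all $x\in l$.
\end{lem}

\begin{proof}
Each outer third of $\Sigma$ contains at least $k/(9H^2)$ points spaced $3H$ apart, and these are within $H$ of distinct given points. The sum of the squared distances of the given points from $l'$ is at most $kH^2$. Hence each outer third contains a point within $3H^2+H$ of $l'$. The result follows because the displacement from $l'$ is an affine function on $l$.
\end{proof}

\subsection{Profiles and sausages}
A {\em profile} is a continuous concave function $f$ on a compact interval. Define
$$W(f)=n\int_{-\pi/2}^{\pi/2}\max_x\,(x\sin t+f(x)\cos t)\cos^{n-1}t\,dt.$$
Fix $e\in S^{d-1}$. For $\theta\in S^{d-1}\cap e^\perp$, the profile
$$f_\theta(x)=\max\{y\cdot\theta: y\in K,\ y\cdot e=x\}$$
describes the upper boundary of the projection of $K$ on the plane spanned by $e$ and $\theta$. Putting $u=\sin t\,e+\cos t\,\theta$ in (\ref{V1}), we obtain
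\begin{equation}\label{average}
V_1(K)=\E W(f_\theta),
\end{equation}
where $\theta$ is uniformly distributed. If unit balls with centers $p_i$ cover the $1$-skeleton of $K$, then the unit disks with centers $(p_i\cdot e,p_i\cdot\theta)$ cover the graph of $f_\theta$.

Let
$$\beta=n\int_{-\pi/2}^{\pi/2}\cos^nt\,dt=V_1(B^n).$$
The usual bounds for Wallis integrals give $2\pi n^2/(n+1)\le\beta^2\le 2\pi n$. By (\ref{average}),
$$V_1(S_r)=\beta r+2k\sqrt{1-r^2}+2\omega(r),$$
where
$$\omega(r)=n\int_{\arccos r}^{\pi/2}\left(1-r\cos t-\sqrt{1-r^2}\sin t\right)\cos^{n-1}t\,dt$$
is the contribution of one cap. We set $\omega(r)=0$ for $r<0$. Differentiation shows that $\omega'(0)=0$ and
\begin{equation}\label{omega}
\omega''(r)=r_+^n(1-r^2)^{-3/2}.
\end{equation}
Thus $V_1(S_r)$ is strictly concave and has its maximum $M=V_1(S(d,k))$ at a unique $\rho\in(0,1)$. Since $\omega\ge0$, we have
\begin{equation}\label{Mlower}
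M\ge\sqrt{\beta^2+4k^2}.
\end{equation}
Put
$$a=\sqrt{1-\rho^2},\qquad \lambda=2\rho/a,\qquad k'=\beta/\lambda.$$
Then $\beta+2\omega'(\rho)=k\lambda$, and $0\le 2\omega'(\rho)\le\lambda$ by (\ref{omega}). Therefore
\begin{equation}\label{kprime}
k-1\le k'\le k\quad\text{and}\quad\lambda\asymp\sqrt d/k.
\end{equation}

\section{Profiles covered by disks}\label{profiles}

Let $f$ be a profile and let $D_1,\dots,D_k$ be closed unit disks with centers $(x_i,y_i)$. We change coordinates by setting
$$\phi(X)=\frac{\rho}{a^2}\left(\rho-f(2aX)\right),\qquad X_i=\frac{x_i}{2a},\qquad Y_i=\frac{\rho y_i}{a^2}.$$
The function $\phi$ is convex. For $S(d,k)$, it vanishes on an interval of length $k$.

Let $t$ be a random variable with density $(n/\beta)\cos^nt$ on $(-\pi/2,\pi/2)$, and let $\gamma=\beta\tan t$. Then $\gamma$ is symmetric, $\E\gamma_+=1$, and by Bernoulli's inequality its density satisfies
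\begin{equation}\label{density}
\frac{n}{\beta^2}\left(1+\frac{s^2}{\beta^2}\right)^{-(n+2)/2}\le\frac{3}{4\pi}\left(1+\frac{s^2}{8\pi}\right)^{-2}.
\end{equation}
In this notation,
$$W(f)=\beta\rho+2aU(\phi),\quad\text{where}\quad U(\phi)=\E\max_X\,(\gamma X-k'\phi(X)).$$

For $r=\rho-a^2\zeta/\rho\in[-1,1]$, define
\begin{equation}\label{Gchi}
G(\zeta)=\sqrt{1-r^2}/a\quad\text{and}\quad\chi(\zeta)=\omega(r)/(2a).
\end{equation}
Then $M=\beta\rho+2aU^*$, where $U^*=k+2\chi(0)\ge k$. The function $G$ is concave, and
\begin{equation}\label{derivs}
G(0)=G'(0)=1,\qquad \chi'(0)=-\frac{k-k'}{2},\qquad \chi''=-\frac{r_+^n}{2}\,G''.
\end{equation}
If $(2aX,f(2aX))\in D_i$ and $\zeta=\phi(X)+Y_i$, then
\begin{equation}\label{disk}
2|X-X_i|\le G(\zeta)\le\sqrt{1+2\zeta}.
\end{equation}

Let $0<\ee\le1$ and let $J$ be a nonempty subset of $\{1,\dots,k\}$. We say that the index $i$ {\em covers} $X$ if
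\begin{itemize}
\item $(2aX,f(2aX))\in D_i$,
\item $|Y_i|\le\ee(1+\phi(X)_+)$, and
\item $i\in J$ or $\phi(X)\ge1$.
\end{itemize}
Each index covers a closed set. The profile is {\em $\ee$-aligned} if every point of the domain of $\phi$ is covered by some index and
\begin{equation}\label{aligned}
\sum_{i\in J}Y_i=\sum_{i\in J}X_iY_i=0,\qquad |Y_i|\le\ee,\qquad |Y_i||X_i-X_j|\le\ee k
\end{equation}
for all $i,j\in J$. Among the centers with indices in $J$, let $(X_-,Y_-)$ and $(X_+,Y_+)$ be those with least and greatest $X_i$, ties being resolved in favor of the smallest index.

For $R\ge1$, choose points $\xi^\pm$ that maximize $\pm RX-k'\phi(X)$, and let $I_R=[\xi^-,\xi^+]$. Then $|k'\phi'|\le R$ inside $I_R$ and $|k'\phi'|\ge R$ outside it. Consequently,
\begin{equation}\label{split}
U(\phi)=U(\phi|_{I_R})+T^-+T^+,
\end{equation}
where
$$T^+=\E\Big[\max_{X\ge\xi^+}\big(\gamma(X-\xi^+)-k'(\phi(X)-\phi(\xi^+))\big);\ \gamma>R\Big]$$
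and $T^-$ is defined symmetrically.

\begin{lem}\label{tail}
If the profile is $\ee$-aligned and $N=2+|\{i:X_i>\xi^++1\}|$, then
$$T^+=O(N)\left(R^{-1}+R^{-2}\sqrt{\phi(\xi^+)_+}\right).$$
The corresponding estimate holds for $T^-$.
\end{lem}

\begin{proof}
Let $X\ge\xi^+$, $u=\phi(X)-\phi(\xi^+)$, and $w=(3+4\phi(X)_+)^{1/2}$. Since $\phi$ increases on $[\xi^+,X]$, (\ref{disk}) shows that each point of this interval is within $w/2$ of some $X_i$. The indices with $X_i\le\xi^++1$ account for a length of at most $1+w/2\le 2w$. Hence
$$X-\xi^+\le Nw\le 2N\left(1+\sqrt{\phi(\xi^+)_+}+\sqrt u\right).$$
Now $2\gamma N\sqrt u-k'u\le\gamma^2N^2/k'\le2\gamma^2N$. It remains to note that $\E[\gamma;\gamma>R]=O(R^{-2})$ and $\E[\gamma^2;\gamma>R]=O(R^{-1})$, by (\ref{density}).
\end{proof}

The next lemma is the exact inequality for profiles close to that of $S(d,k)$. It is proved in the appendix.

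\begin{lem}\label{local}
There are absolute constants $R\ge1$ and $\ee_0,\eta_0,k_1>0$ for which the following holds. Suppose that $k\ge k_1$, that the profile is $\ee_0$-aligned, and that
\begin{equation}\label{close}
|I_R|\ge(1-\ee_0)k\quad\text{and}\quad|\phi|\le\ee_0\ \text{on}\ I_R.
\end{equation}
Then
\begin{equation}\label{key}
U(\phi)\le U^*+\chi'(0)(Y_-+Y_+)-\eta_0\Big(k-|J|+\sum_{i\in J}Y_i^2\Big).
\end{equation}
If all the $Y_i$ vanish and $U(\phi)=U^*$, then $\min\phi=0$ and the $X_i$ form an arithmetic progression with difference $1$.
\end{lem}

In high dimensions, the hypothesis (\ref{close}) can be dropped.

\begin{lem}\label{global}
There are absolute constants $\ee_1,k_2>0$ such that if $k,d\ge k_2$, then the conclusions of Lemma~\ref{local}, with a smaller absolute constant $\eta_0$, hold for every $\ee_1$-aligned profile.
\end{lem}

\begin{proof}
If $U(\phi)\le(1-\ee_1)k$, then $U(\phi)<U^*$, and (\ref{key}) holds provided that $\eta_0\le\ee_1/4$. It therefore suffices to deduce (\ref{close}) from $U(\phi)>(1-\ee_1)k$. We choose a large $R'>R$, then a small $\ee_1\le\ee_0$, and then a large $k_2$. Below, $o(1)$ denotes a quantity that these choices make uniformly as small as we wish.

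On $I_{R'}$, put
$$A=(1+3\ee_1+2\phi)^{1/2}\quad\text{and}\quad m=k'\phi'.$$
By (\ref{disk}), $A\ge\sqrt{\ee_1}$, and $2|X-X_i|\le\sqrt{1+\ee_1}\,A(X)$ whenever $i$ covers $X$. Parametrize $I_{R'}$ by $\tau\in[0,\tau_0]$, where $d\tau=dX/(k'A)$. Since $|dA/dX|\le R'/(k'\sqrt{\ee_1})=o(1)$, the points covered by one index lie in a $\tau$-interval of length at most $(1+o(1))/k$. Thus $\tau_0\le1+o(1)$.

Let $\Lambda(s)=\E(\gamma-s)_+$, and define
$$u(\tau)=\int_0^\tau\Lambda(-m(\sigma))\,d\sigma\quad\text{and}\quad v(\tau)=\int_\tau^{\tau_0}\Lambda(m(\sigma))\,d\sigma.$$
Since $dA/d\tau=m=\Lambda(-m)-\Lambda(m)$, there is a constant $b$ such that $A=u+v+b$. As $m$ is increasing and $\E\gamma=0$, we have
\begin{align*}
\frac{U(\phi|_{I_{R'}})}{k'}&=\frac{1+3\ee_1-A(0)^2}{2}+\int_0^{\tau_0}A\Lambda(m)\,d\tau\\
&=\frac{1+3\ee_1-b^2}{2}+\iint_{\sigma<\tau}\Lambda(-m(\sigma))\Lambda(m(\tau))\,d\sigma\,d\tau.
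\end{align*}
Here $A$ is regarded as a function of $\tau$, and we used $\int_0^{\tau_0}(v+b)\Lambda(m)\,d\tau=(A(0)^2-b^2)/2$.

Put $\Pi(s)=\Lambda(s)\Lambda(-s)$. Because $m$ increases and $\Lambda$ decreases, the last integrand is at most each of $\Pi(m(\sigma))$ and $\Pi(m(\tau))$, and hence at most their mean. Also, $A\le|b|+O(R')$, so by Lemma~\ref{tail}, the last two terms in (\ref{split}) for $R'$ are $O(k(1+|b|)/R')$. It follows that
\begin{equation}\label{soft}
1+b^2\le\tau_0\int_0^{\tau_0}\Pi(m)\,d\tau+o(1)(1+|b|).
\end{equation}

By (\ref{density}) and dominated convergence, as $d\to\infty$ the function $\Lambda$ converges locally uniformly to the corresponding function for a normal variable of variance $2\pi$. The limit is log-concave and analytic. Hence the limit of $\Pi$ is even, equals $1$ at $0$, and is strictly decreasing on $[0,\infty)$. Since $|m|\le R'$, (\ref{soft}) now implies that $b=o(1)$, that $\tau_0=1+o(1)$, and that $m=o(1)$ outside a set of measure $o(1)$.

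In particular, the parameter interval of $I_R$ has length $1+o(1)$. If $\tau$ belongs to it, the integrands defining $u(\tau)$ and $v(\tau)$ lie in $[0,R+1]$. Therefore $u(\tau)=\tau+o(1)$ and $v(\tau)=\tau_0-\tau+o(1)$. Thus $A=1+o(1)$ uniformly on $I_R$, which yields (\ref{close}).
\end{proof}

\section{The case $k\ge C_1\sqrt d$: Coverings of the $1$-skeleton}\label{long}

\begin{thm}\label{thmA}
There is an absolute constant $C_1$ such that if $d\ge3$, $k\ge C_1\sqrt d$, and the $1$-skeleton of a compact convex set $K$ in $\R^d$ is covered by $k$ unit balls, then
$$V_1(K)\le V_1(S(d,k)),$$
with equality if and only if $K$ is congruent to $S(d,k)$.
\end{thm}

In this section, $o(1)$ denotes a quantity that tends to zero uniformly as $\sqrt d/k\to0$. By moving superfluous balls, we may assume that every ball meets $K$. We first need a dimension-free version, for balls, of the result in \cite{BorW07}.

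\begin{lem}\label{needle}
Suppose that the $1$-skeleton of $K$ is covered by $k$ unit balls. Then $V_1(K)\le2k+V_1(B^d)$. If $V_1(K)\ge2k$ and $\sqrt d/k$ is sufficiently small, then $\diam K\ge(2-o(1))k$, and $K$ lies within distance $20$ of the line through any diameter.
\end{lem}

\begin{proof}
By the theorem of Larman and Rogers, the centers of the balls containing exposed points of $K$ belong to a single linked set of centers. Let $P$ be the convex hull of this set. Since $K$ is the closed convex hull of its exposed points, $K\subset P+B^d$, and Lemma~\ref{tree} gives the first assertion.

Suppose that $V_1(K)\ge 2k$ and put $\Delta=V_1(B^d)=o(k)$. Then $V_1(P)\ge2k-\Delta$. Take a spanning tree of length at most $2k$. The hyperplanes meeting at least two of its edges have measure at most $\Delta$. If a vertex $q$ lies on the tree path between vertices $x$ and $y$, every hyperplane separating $q$ from both $x$ and $y$ is of this kind, so
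\begin{equation}\label{three}
|x-q|+|y-q|-|x-y|\le2\Delta.
\end{equation}

Let $[x,y]$ be a diameter of $P$, let $z$ be any vertex, and let $q$ be the vertex common to the three tree paths between $x$, $y$, and $z$. Then (\ref{three}) applies to each pair. One of the vectors $x-q$, $y-q$, $z-q$ vanishes, or two of them form an angle of at most $2\pi/3$. For two such vectors $p,p'$, we have $|p|+|p'|-|p-p'|\ge\min\{|p|,|p'|\}/4$. Hence one of the three vectors has length at most $8\Delta$. Moreover, (\ref{three}) and $|z-y|\le|x-y|$ give $|z-q|\le|x-q|+2\Delta$, and likewise $|z-q|\le|y-q|+2\Delta$. Thus $|z-q|\le10\Delta$.

By (\ref{three}), $q$ is within $\sqrt{\Delta(2k+\Delta)}$ of the line through $x$ and $y$. So the projection $P'$ of $P$ on $(x-y)^\perp$ has diameter $o(k)$, and $V_1(P')=o(k)$ by Lemma~\ref{tree}. Since $P$ lies in the sum of $P'$ and a segment of length $|x-y|$, we conclude that $\diam K\ge|x-y|-2\ge(2-o(1))k$.

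Now take the line through a diameter of $K$ as the axis, so that the diameter is $[o,Le]$ with $L\ge3k/2$. Suppose that $\max f_\theta>20$ for some $\theta$. Over $[L/10,9L/10]$, concavity shows that the upper boundary of the projection on the plane of $e$ and $\theta$ lies above height $2$, while its lower boundary lies at or below height $0$. No unit disk meets both arcs. Hence $k\ge4L/5$, a contradiction.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thmA}}.
Suppose that $V_1(K)\ge M$. By (\ref{Mlower}), Lemma~\ref{needle} applies. The centers $p_i$ lie within $21$ of the line through a diameter, and each point of that diameter is within $22$ of a center. Let $o$ be the centroid and $\R e$ a principal axis of the centers. By Lemma~\ref{axis}, $K$ and the centers lie within $O(1)$ of $\R e$, and the projection of $K$ on $\R e$ has length $(2-o(1))k$.

Take $J=\{1,\dots,k\}$ and consider $f_\theta$ with the projected balls. By (\ref{kprime}), $\rho=o(1)$. Hence $\phi$ and the $Y_i$ are uniformly $o(1)$, the $X_i$ are $O(k)$, and the domain of $\phi$ has length $(1-o(1))k$. The part of the domain outside $I_R$ has length $o(k)$, because $|\phi'|\ge R/k'$ there. In view of (\ref{normal}), Lemma~\ref{local} applies for every $\theta$ if $C_1$ is large enough.

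The $X_i$ do not depend on $\theta$, so $Y_-+Y_+$ is an odd function of $\theta$. Averaging (\ref{key}) and using (\ref{average}), we get
$$M\le V_1(K)\le M-2a\eta_0\,\E\sum_{i=1}^kY_i^2.$$
Therefore $V_1(K)=M$, all the centers lie on $\R e$, and $U(\phi)=U^*$ for almost all $\theta$. By Lemma~\ref{local}, consecutive centers are $2a$ apart, and $h_K(\theta)=\rho$ for almost all, and hence all, $\theta$. The extreme points of $K$ therefore lie in a congruent copy of $S(d,k)$. So $K$ is contained in this copy, and equals it because $V_1$ is strictly increasing.
\qed

\begin{cor}
The conclusion of Theorem~\ref{thmA} holds with no restriction on $k$ if the mean width of $K$ is at least $2C_1+2$.
\end{cor}

\begin{proof}
We have $V_1(K)\ge(C_1+1)V_1(B^d)$ and $V_1(B^d)\ge2\sqrt d$. The first assertion of Lemma~\ref{needle} then gives $k\ge C_1\sqrt d$.
\end{proof}

\section{The case $k<C_1\sqrt d$: Coverings of the boundary}\label{short}

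\begin{thm}\label{thmB}
There is an absolute constant $k_0$ such that if $d\ge3$, $k\ge k_0$, and the boundary of a compact convex set $K$ in $\R^d$ is covered by $k$ unit balls, then
$$V_1(K)\le V_1(S(d,k)),$$
with equality if and only if $K$ is congruent to $S(d,k)$.
\end{thm}

The boundary contains the $1$-skeleton, so by Theorem~\ref{thmA} we may assume that $k<C_1\sqrt d$. We also assume that $k$ is large and that $V_1(K)\ge M$. Then $d\ge 2k$, and by (\ref{Mlower}) and (\ref{kprime}),
\begin{equation}\label{scales}
a\asymp k/\sqrt d,\qquad\rho\asymp1,\qquad M-\beta\gtrsim ka.
\end{equation}

Let $E$ be a $k$-dimensional subspace containing the centers $p_i$, and write $x'=x|E$ and $x''=x|E^\perp$. For a unit vector $w\in E^\perp$, define
$$F(z)=\max\{x\cdot w:x\in K,\ x'=z\},\qquad z\in K|E,$$
and
$$h(u)=\max_{z\in K|E}\,\left(u\cdot z+|u''|F(z)\right),\qquad u\in\R^d.$$
We have $h(u)=h_K(u)$ when $u''$ is a positive multiple of $w$. Averaging over $w$, we see that $w$ can be chosen so that
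\begin{equation}\label{choice}
\sqrt{2\pi}\,\E h(g)\ge V_1(K)\ge M.
\end{equation}
Fix such a $w$ and let $\psi=1-F$, a lower semicontinuous convex function. The maximum defining $F(z)$ is attained on the boundary of $K$. Hence for each $z$ there is an $i$ with
\begin{equation}\label{ballz}
|z-p_i|^2\le1-F(z)^2\le2\psi(z).
\end{equation}
In particular, $0\le\psi\le2$.

Our aim is to show that the centers are collinear. Let $L_r=\{z:\psi(z)\le r^2\}$.

\begin{lem}\label{thin}
There is an $r_0\asymp a$ with $r_0^2\ge(3+2/\rho)a^2$ such that the set
$$J=\{i:\dist(p_i,L_{r_0})\le\sqrt2r_0\}$$
is nonempty and has the following property. If $o$ is the centroid and $\R e\subset E$ is a principal axis of the points $p_i$, $i\in J$, then
\begin{equation}\label{thineq}
\dist(z,\R e)=O\left(a+\psi(z)/a\right)\quad\text{and}\quad|z|=O(k)\left(a+\sqrt{\psi(z)}\right)
\end{equation}
for all $z\in K|E$.
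\end{lem}

\begin{proof}
By (\ref{ballz}), the convex set $L_r$ is covered by $k$ balls of radius $\sqrt2r$ in $E$. After scaling, the centers of those that meet $L_r$ are linked. Since $V_1(B^k)=O(\sqrt k)$, Lemma~\ref{tree} gives $\diam L_r\le V_1(L_r)=O(kr)$ and
\begin{equation}\label{Lr}
V_1(L_r)=O\left(kr/m+\sqrt k\,r+\sqrt m\,(\diam L_r+r)\right).
\end{equation}

For the moment, place the origin at a minimum point of $\psi$. Let $h_r=h_{L_r}(g')\ge0$, with $h_r=0$ if $L_r$ is empty. By (\ref{conc}), $\E h_r^3=O(k^3r^3)$. For $r_0>0$ and $r_j=2^jr_0$, sorting the points $z$ by the size of $\psi(z)$ yields
$$h(g)-|g''|\le h_{r_0}+\sum_{j\ge0}\left(h_{r_{j+1}}-|g''|r_j^2\right)_+\le h_{r_0}+\sum_{j\ge0}\frac{h_{r_{j+1}}^3}{|g''|^2r_j^4}.$$
Since $\E|g''|^{-2}=O(1/d)$, the last sum has expectation $O(ka^2/r_0)$. On the other hand, $\sqrt{2\pi}\,\E|g''|\le\beta$, so by (\ref{scales}) and (\ref{choice}), the left-hand side has expectation $\gtrsim ka$.

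Taking for $r_0$ a sufficiently large constant multiple of $a$, we obtain $V_1(L_{r_0})\gtrsim ka$. By (\ref{Lr}) with $m$ a large constant, $L_{r_0}$ then contains a segment $\Sigma$ of length $\gtrsim ka$. Let $l$ be the line through $\Sigma$.

Let $z\in K|E$ and $r=\max\{r_0,\sqrt{\psi(z)}\}$. The triangle spanned by $\Sigma$ and $z$ lies in $L_r$, so its area is at most $2\pi kr^2$. Hence $\dist(z,l)=O(r^2/a)$. Also, $\dist(z,\Sigma)=O(kr)$. In particular, the points $p_i$, $i\in J$, lie within $O(a)$ of $l$ and within $O(ka)$ of each other, and each point of $\Sigma$ is within $O(a)$ of one of them. Now (\ref{thineq}) follows from Lemma~\ref{axis}, applied after scaling by $1/a$.
\end{proof}

\begin{lem}\label{collinear}
The centers $p_1,\dots,p_k$ are collinear.
\end{lem}

\begin{proof}
Let $J$, $o$, and $e$ be as in Lemma~\ref{thin}. Put $\sigma=1$ if $|J|<k$, and $\sigma=\max_i\dist(p_i,\R e)/a$ if $|J|=k$. Then $\sigma=O(1)$. We assume that $\sigma>0$ and derive a contradiction.

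For $\theta\in S^{d-1}\cap e^\perp$, consider the profile
$$f^\theta(x)=\max\{z\cdot\theta+|\theta''|F(z):z\in K|E,\ z\cdot e=x\}.$$
As in (\ref{average}), inequality (\ref{choice}) says that $\E W(f^\theta)\ge M$. We may disregard the null set where $\theta''=o$. Each point of the graph of $f^\theta$ is then the projection of a point $z+F(z)\theta''/|\theta''|$, and so lies in the projection $D_i$ of a ball satisfying (\ref{ballz}).

Call $\theta$ {\em good} if $\sigma|\theta'|\le\ee a$, where $\ee$ is a small absolute constant. We claim that $f^\theta$ is then $\ee_1$-aligned. For $i\in J$ we have $Y_i=O(\ee)$ and $X_i=O(k)$, so (\ref{aligned}) follows from (\ref{normal}). This proves the claim when $|J|=k$.

If $|J|<k$, take a point of the graph, with $z$ and $i$ as above. By (\ref{ballz}) and (\ref{thineq}), both $z\cdot\theta$ and $p_i\cdot\theta$ are $O(\ee)(a^2+\psi(z))$. Also, $1-|\theta''|\le\ee^2a^2$. At the given point, therefore, $|1-f^\theta-\psi(z)|\le(a^2+\psi(z))/2$, and since $1-\rho\le a^2$,
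$$\psi(z)\le2(1-f^\theta)+a^2\le(3+2\phi/\rho)a^2.$$
Thus $Y_i=O(\ee)(1+\phi_+)$, and if $\phi<1$, then $z\in L_{r_0}$ and $i\in J$. The claim follows.

Let $\Xi=d|\theta'|^2$. Since $\theta'$ is the projection of a random unit vector in $e^\perp$ on a subspace of dimension $k-1$, we have $\E\Xi^6=O(k^6)$. If $\theta$ is not good, then $\Xi\gtrsim k^2/\sigma^2$, so this event has probability $O(k^{-6})$.

The set of good $\theta$ is symmetric about $o$, and Lemma~\ref{global} gives
\begin{equation}\label{gain}
\E[M-W(f^\theta);\,\theta\text{ good}]\gtrsim a\,\E\Big[k-|J|+\sum_{i\in J}Y_i^2;\,\theta\text{ good}\Big]\gtrsim\frac{a\sigma^2}{k^2}.
\end{equation}
The last step is clear if $|J|<k$. Otherwise, the center farthest from $\R e$ satisfies $|p_i\cdot\theta|\ge\sigma a/(10\sqrt d)$, and hence $|Y_i|\gtrsim\sigma/k$, with probability at least $1/2$.

It remains to bound the contribution of the other $\theta$. For $u\in S^{d-1}$, (\ref{thineq}) gives
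$$h(u)-|u''|\le\max_{0\le s\le\sqrt2}\left(O(k)|u'|(a+s)-|u''|s^2\right)=O\left(a^2+k^2|u'|^2\right),$$
as one sees by treating the cases $|u''|\ge1/2$ and $|u''|<1/2$ separately. If $u=\sin t\,e+\cos t\,\theta$, then $|u''|\le\cos t$ and $|u'|^2\le\sin^2t+|\theta'|^2$. Integration in $t$ now shows that
$$W(f^\theta)\le\beta+O(ak)(1+\Xi)\le M+O(ak)(1+\Xi).$$
By Markov's inequality,
$$\E[W(f^\theta)-M;\,\theta\text{ not good}]\le O(ak)\,(\sigma^2/k^2)^5\,\E\Xi^6=O(a\sigma^2/k^3).$$
For large $k$, this and (\ref{gain}) contradict $\E W(f^\theta)\ge M$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thmB}}.
By Lemma~\ref{collinear}, we can take a line containing the centers as the axis $\R e$. For each profile $f_\theta$ of $K$ itself, all the $Y_i$ vanish, so $f_\theta$ is $\ee_1$-aligned with $J=\{1,\dots,k\}$. Lemma~\ref{global} and (\ref{average}) give $V_1(K)\le M$. Thus equality holds, and the argument that ends the proof of Theorem~\ref{thmA} shows that $K$ is congruent to $S(d,k)$.
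\qed

\section{Open problems}\label{problems}

\begin{prob}
{\em Does (\ref{main}) hold for the remaining values $k<k_0$?}
\end{prob}

\begin{prob}
{\em In Theorem~\ref{thmB}, is it enough to cover the $1$-skeleton?}
\end{prob}

The one-variable results of Section~\ref{profiles} apply equally to the second problem. The obstacle is the area estimate in Lemma~\ref{thin}, which needs a whole triangle to be covered.

\section*{Appendix: Proof of Lemma~\ref{local}}

We choose a small constant $\eta$, then a large $R$, then a small $\ee=\ee_0\le\eta$, and finally $k_1\ge R/\ee$. The constants in $O(\cdot)$ do not depend on these choices. We first estimate $U(\phi|_{I_R})$ and then the two remaining terms in (\ref{split}).

Write $I=I_R$ and $L=|I|$. By (\ref{disk}) and (\ref{close}), $L=(1+O(\ee))k$. The hypotheses and $U(\phi)$ are invariant under horizontal translations, so we assume that $I=[-L/2,L/2]$. Let
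$$\ell(X)=\phi(0)+sX/k$$
be a supporting affine function of $\phi$ at $0$, and let $\nu=\phi-\ell$. By (\ref{close}), $s=O(\ee)$ and $0\le\nu\le O(\ee)$ on $I$. Define
$$\delta^\pm=\min_{X\in I}\left(|\xi^\pm-X|/10+k'\nu(X)\right)\quad\text{and}\quad\delta=\delta^-+\delta^+.$$

Put $s'=sk'/k$. By (\ref{density}),
$$U(\ell|_I)=-k'\phi(0)+\frac L2\,\E|\gamma-s'|\le-k'\phi(0)+L\left(1+\frac{3s^2}{8\pi}\right).$$
Replacing $\ell$ by $\phi$ never increases the maximum in the definition of $U$. If $\pm(\gamma-s')\ge1/10$, it lowers the maximum by at least $\delta^\pm$, and each of these two events has probability at least $0.45$. Since $3/(8\pi)<0.12$,
\begin{equation}\label{A1}
U(\phi|_I)\le-k'\phi(0)+L+0.12\,ks^2-0.45\,\delta.
\end{equation}

The minimum defining $\delta^+$ is attained at a point $X^*\ge0$, where $\nu(X^*)\le\delta^+/k'$ and $\xi^+-X^*\le10\delta^+$. By convexity,
$$\int_0^{\xi^+}\nu\,dX\le\frac{L\delta^+}{4k'}+O(\ee)\delta^+.$$
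Also, $\nu(\xi^+)=O(R/k)\delta^+$, because $\nu'=O(R/k)$ on $I$. The same estimates hold on the left, so
\begin{equation}\label{A2}
\int_I\nu\,dX+\nu(\xi^-)+\nu(\xi^+)\le0.26\,\delta.
\end{equation}

Next we bound $L$ by means of the covering. Divide $I$ into intervals as follows. Starting at $\xi^-$, choose an index that covers the current point and points arbitrarily close to it on the right, and move to the last point of $I$ covered by that index. No index is chosen twice, and all the chosen indices belong to $J$. Let $J'$ be the set of them; sums without a stated range are over $J'$.

For $i\in J'$, let $\Delta_i$ and $Z_i$ be the length and midpoint of the corresponding interval, and let $\nu_i$ be the mean of the values of $\nu$ at its endpoints. The mean of $\phi+Y_i$ at the endpoints is
\begin{equation}\label{zeta}
\zeta_i=\ell(Z_i)+\nu_i+Y_i,
\end{equation}
and $|\zeta_i|\le2\ee$. By (\ref{disk}), $|Z_i-X_i|\le1$ and $\Delta_i\le\sqrt{1+2\zeta_i}$. Therefore
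\begin{equation}\label{pi}
\pi_i:=1+\zeta_i-\Delta_i\ge0.49\,\zeta_i^2.
\end{equation}
Define
$$P=k-|J'|+\sum\pi_i\quad\text{and}\quad Q=P+\delta+ks^2.$$
Then
\begin{equation}\label{L}
L=k-P+\sum\zeta_i.
\end{equation}

We examine the terms in (\ref{zeta}) in turn. Since $\Delta_i\le2$ and the total variation of $\nu$ on $I$ is $\nu(\xi^-)+\nu(\xi^+)$, the sum $\sum\Delta_i\nu_i$ is at most the left-hand side of (\ref{A2}). Only $O(P)$ of the intervals have $\Delta_i<0.9$. Hence
\begin{equation}\label{nu}
\sum\nu_i\le0.29\,\delta+O(\ee P).
\end{equation}

As $|J\setminus J'|\le P$, (\ref{aligned}) gives
\begin{equation}\label{Ysum}
\sum Y_i=O(\ee P)\quad\text{and}\quad\sum X_iY_i=O(\ee kP).
\end{equation}
By (\ref{zeta}), $Y_i=\zeta_i-\nu_i-\ell(X_i)+O(|s|/k)$. Multiply this by $Y_i$ and sum. We have $\sum Y_i\ell(X_i)=O(\ee P)$ by (\ref{Ysum}), and $\sum(\zeta_i^2+\nu_i^2)=O(Q)$ by (\ref{pi}) and (\ref{nu}). The Cauchy-Schwarz inequality then yields
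\begin{equation}\label{Ysq}
\sum_{i\in J}Y_i^2=O(Q).
\end{equation}

Since $\sum\Delta_iZ_i=\int_IX\,dX=0$, (\ref{pi}) shows that
\begin{equation}\label{Z}
\frac sk\sum Z_i=-\frac sk\sum\zeta_iZ_i+O(\ee P),
\end{equation}
and this quantity is $O(Q)$ by the Cauchy-Schwarz inequality. Put $S=(s/k)^2\sum Z_i^2$. By (\ref{zeta}),
\begin{equation}\label{S}
\frac sk\sum\zeta_iZ_i=S+\phi(0)\frac sk\sum Z_i+\frac sk\sum\nu_iZ_i+\frac sk\sum Y_iZ_i=S+O(\ee Q).
\end{equation}
Here the three error terms were estimated by (\ref{Z}), by (\ref{nu}), and by (\ref{Ysum}), (\ref{Ysq}), and $|Z_i-X_i|\le1$, respectively.

From (\ref{pi}), (\ref{S}), and $\sum(\zeta_i-sZ_i/k)^2\ge0$, we get
\begin{equation}\label{PS}
P\ge0.49\,S-O(\ee Q).
\end{equation}
Moreover, $\sum\Delta_iZ_i^2=(L^3-\sum\Delta_i^3)/12$ and $\Delta_i\le1+2\ee$, so
\begin{equation}\label{Slow}
S\ge ks^2/12-O(\ee Q).
\end{equation}

Substituting (\ref{nu}), (\ref{Ysum}), (\ref{Z}), and (\ref{S}) into (\ref{L}), and the result into (\ref{A1}), we obtain
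$$U(\phi|_I)\le k+(k-k')\phi(0)-P-S+0.12\,ks^2-0.16\,\delta+O(\ee Q).$$
By (\ref{PS}) and (\ref{Slow}), $0.95P+S\ge0.122\,ks^2-O(\ee Q)$. For small $\ee$, therefore,
\begin{equation}\label{middle}
U(\phi|_I)\le k+(k-k')\phi(0)-Q/1000.
\end{equation}

We claim that
\begin{equation}\label{ends}
T^-+T^++(k-k')\phi(0)\le2\chi(0)+\chi'(0)(Y_-+Y_+)+Q/2000.
\end{equation}
Suppose first that $P\ge\eta$. The points $X_i$, $i\in J'$, lie within $1$ of $I$, so Lemma~\ref{tail} gives $T^\pm=O((1+P)/R)$. The terms $(k-k')\phi(0)$ and $\chi'(0)Y_\pm$ are $O(\ee)$, and $\chi(0)\ge0$. Thus (\ref{ends}) holds if $1/R$ and $\ee$ are small enough compared with $\eta$.

Now suppose that $P<\eta$. Then $|J'|=k$ and $\Delta_i=1+O(\eta)$, and $X_i=Z_i+O(\eta)$ by (\ref{disk}). Hence the last interval belongs to the disk $D_+$ with center $(X_+,Y_+)$ in the new coordinates. We have $X_+\le\xi^+$, while every other center satisfies $X_i\le X_+-0.9$ and $X_i\le\xi^+-1.4$.

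The part of the graph of $f$ with $X\ge\xi^+$ lies in $D_+$. To see this, let $(x,y)$ be a point of it that belongs to another disk $D_i$. Then $2.8a\le x-x_i\le1$, so $\rho\ge0.9$ and $y_i-y_+=O(\ee a^2)$. Consequently,
$$(x-x_i)^2-(x-x_+)^2\ge5a^2>(y-y_+)^2-(y-y_i)^2,$$
and $(x,y)\in D_+$.

Let $\zeta=\phi(\xi^+)+Y_+$, let $r$ correspond to $\zeta$ as in (\ref{Gchi}), and put
$$q=X_++G(\zeta)/2-\xi^+\ge0.$$
The part of the graph just considered lies in $D_+\cap\{y\le y_++r\}$. For $0<t<\pi/2$, the maximum of $x\sin t+y\cos t$ on this set is attained at its right-hand corner if $\cos t\ge r$, and equals the maximum on $D_+$ otherwise. By the definition of $\omega$,
\begin{equation}\label{T}
T^+\le\chi(\zeta)+q\,\E[\gamma;\gamma>R]=\chi(\zeta)+O(q/R^2).
\end{equation}
Applying (\ref{disk}) at the left endpoint of the last interval, we find that
\begin{equation}\label{last}
q+(1+\zeta-G(\zeta))/2\le P.
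\end{equation}

In particular, $G(\zeta)\ge1-4\eta$. So $\bar r=\max\{r,\rho\}$ satisfies $1-\bar r^2\ge(1-8\eta)a^2$, and by Bernoulli's inequality and (\ref{kprime}),
$$\bar r^{\,n}\le\frac{2\bar r^2}{n(1-\bar r^2)}=O(\lambda^2/n+\eta)=O(\eta).$$
Taylor's formula and (\ref{derivs}) give
$$\chi(\zeta)-\chi(0)-\chi'(0)\zeta\le\bar r^{\,n}(1+\zeta-G(\zeta))/2.$$
Combining this with (\ref{T}) and (\ref{last}), we obtain
$$T^+\le\chi(0)+\chi'(0)(\phi(\xi^+)+Y_+)+O(\eta+R^{-2})P.$$
The corresponding bound holds for $T^-$. Since $\chi'(0)=-(k-k')/2\le0$ and $\phi(\xi^-)+\phi(\xi^+)\ge2\phi(0)$, the claim (\ref{ends}) follows when $\eta$ and $1/R$ are small.

By (\ref{split}), (\ref{middle}), and (\ref{ends}),
$$U(\phi)\le U^*+\chi'(0)(Y_-+Y_+)-Q/2000.$$
This implies (\ref{key}), in view of (\ref{Ysq}) and $k-|J|\le Q$.

Finally, if all the $Y_i$ vanish and $U(\phi)=U^*$, then $Q=0$. Hence $|J'|=k$, $s=0$, $\nu=0$ on $I$, and $\zeta_i=0$ and $\Delta_i=1$ for all $i$. Thus $\phi=0$ on $I$, so $\min\phi=0$ by convexity, and $X_i=Z_i$ by (\ref{disk}). \qed

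\end{document}
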